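\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Nul}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\hK}{hyperK\"{a}hler }
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{HyperK\"ahler cones without magnetic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanany, Kumaran, Liu and Schedler constructed two infinite families $hSO(N)$ and $iSO(N)$
of isolated symplectic singularities and posed the problem of finding magnetic quivers for
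them. We show that there are none: no member of either family is isomorphic, even as a
complex analytic germ, to the Coulomb branch of a good or ugly gauge theory. The gauge
group and its representation are arbitrary. The reason is that a Coulomb branch carries a
function of degree two whose Poisson centralizer is commutative. We also apply this
obstruction to Hamiltonian reductions of the two families.
\end{abstract}

\section{Introduction}

The group $Sp(1)$ acts on a \hK cone and rotates its complex structures. The circle which
fixes one of them defines a grading on the algebra of polynomial holomorphic functions. We
normalize the grading so that the Poisson bracket has degree $-1$. Then momentum maps of
triholomorphic symmetries have degree $1$.

Gauge theory provides two sources of such graded Poisson algebras. The \emph{Higgs branch}
is the \hK quotient \cite{HKLR} of a quaternionic vector space. The \emph{Coulomb branch}
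was defined by Braverman, Finkelberg and Nakajima \cite{BFN} for a complex reductive group
$G$ and a representation $U$. Its grading is determined by the function
\begin{equation}\label{Eq_Delta}
\Delta(\lambda)=\frac12\sum_{\text{weights }\chi\text{ of }U}|\chi(\lambda)|
-\sum_{\alpha>0}|\alpha(\lambda)|
\end{equation}
on coweights. The theory is called \emph{good or ugly} \cite{GW} if $\Delta(\lambda)>0$ for
all $\lambda\ne0$, and \emph{bad} otherwise. In the first case the grading is positive and
the Hilbert series is given by the monopole formula \cite{CHZ}. In the second case this
formula diverges. A \emph{magnetic quiver} \cite{CHS} for a cone $Y$ is a good or ugly
quiver gauge theory with Coulomb branch $Y$.

Let $P_k$ denote the space of binary forms of degree $k$. For odd $k$ this is a symplectic
representation of $SL_2$. Hanany, Kumaran, Liu and Schedler \cite{HKLS} studied the Higgs
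branches
\begin{equation}\label{Eq_Y}
Y_{k,N}=\bigl(P_k\oplus P_1^{\oplus N}\bigr)/\!/\!/SL_2
\end{equation}
and showed that for $k=1,3,5,7$ they are isolated symplectic singularities. For $k=1$ one
gets minimal nilpotent orbit closures. The other three families are called $gSO(N)$,
$hSO(N)$ and $iSO(N)$. In \cite[Section~6]{HKLS} it is stated as an open problem to determine a
magnetic quiver for
\begin{equation*}
hSO(N)=Y_{5,N}\quad(N\ge1)\qquad\text{and}\qquad iSO(N)=Y_{7,N}\quad(N\ge0),
\end{equation*}
which have complex dimensions $2N$ and $2N+2$. The first members are the Kleinian
singularities $E_6$ and $E_8$. These two are known not to be Coulomb branches, since gauge
groups of rank one produce only the types $A$ and $D$ \cite{BFN}. In higher dimensions
Bourget, Lamouret, Soys\"uren and Sperling \cite{BLSS} classified the isolated
singularities which arise from quivers with unitary nodes. As noted in \cite{HKLS}, this
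leaves other gauge groups and other representations open.

We solve the problem in the negative. The main result, Theorem~\ref{Thm_Main}, says that
none of the singularities $hSO(N)$ and $iSO(N)$ is the Coulomb branch of a good or ugly
theory $(G,U)$, of quiver type or not. The isomorphism is not required to respect the
gradings, the brackets or the action of $SO(N)$. For $N\le 2$ we exclude bad theories as
well. For $N\ge3$ we make no claim about them (see Example~\ref{Ex_Bad}).

The obstruction is derived in Section~\ref{Section_Casimir}. The quadratic Casimir of $G$
is a function of degree two on the Coulomb branch, and its Poisson centralizer is
commutative. We show that this property survives a change of the rotating circle action
(Theorem~\ref{Thm_Obstruction}). In Section~\ref{Section_Quotients} we find that on
$hSO(N)$ and $iSO(N)$ every function of degree two is a polynomial in the momentum map of
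$SO(N)$. Such a function commutes with all $O(N)$--invariants, and these do not commute
with each other. Section~\ref{Section_Further} contains further examples.

\section{The quadratic Casimir}\label{Section_Casimir}

By a \emph{cone} we mean a variety $Y=\Spec S$, where $S=\bigoplus_{d\in\Z_{\ge0}}S_d$ is a
finitely generated domain with $S_0=\C$ and with a Poisson bracket of degree $-1$. Its
vertex is denoted by $0$. We call $Y$ \emph{reductive} if the derivations $\{a,\cdot\}$,
$a\in S_1$, form the Lie algebra of a connected reductive group $\Gamma$ of graded
automorphisms of $S$. The group $\Gamma$ may be trivial.

\subsection{Abelianization}

Let $X=\Spec\A$ be the Coulomb branch of a pair $(G,U)$, where $G$ has rank $r$, Cartan
subalgebra $\mathfrak t$, dual torus $T^\vee$ and Weyl group $W$. Consider the field of
rational functions on $\mathfrak t\times T^\vee$,
\begin{equation}\label{Eq_K}
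\begin{gathered}
K=\C(t_1,\dots,t_r,z_1,\dots,z_r),\\
\{t_i,z_j\}=\delta_{ij}z_j,\qquad \{t_i,t_j\}=\{z_i,z_j\}=0.
\end{gathered}
\end{equation}
The Poisson variety $X$ is birational to $(\mathfrak t\times T^\vee)/W$ over
$\mathfrak t/W$. This is the abelianized description of \cite{BDG}, proved in \cite{BFN}.
We need the following facts from \cite[Sections 2, 3, 5 and 6]{BFN}.
\begin{itemize}
\item[(C1)] $\A$ is a finitely generated Poisson subalgebra of $K$, and $K$ is a finite
extension of its field of fractions. Moreover, $\A$ contains a nondegenerate quadratic form
$c=c(t_1,\dots,t_r)$.
\item[(C2)] $\A$ is graded by $\frac12\Z$. The bracket has degree $-1$ and $c$ has degree $2$.
\item[(C3)] The bracket is nondegenerate on the smooth locus of $X$.
\end{itemize}
Since $\A\supset\C[\mathfrak t]^W$, one can take for $c$ any $W$--invariant positive
definite form on the coweight lattice. We refer to the degree in (C2) as the
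\emph{$\Delta$--degree}. We say that $X$ is \emph{conical} if all nonconstant homogeneous
functions have positive $\Delta$--degree. This is the case for good and ugly theories.

\begin{rem}\label{Rem_Variants}
Nothing about $X$ beyond (C1)--(C3) is used below, and (C3) is needed only for isomorphisms
which are not assumed to be Poisson. Thus the results apply to any variant of the Coulomb
branch with an abelianized description. For instance, $G$ may be disconnected, since $c$
can be averaged over a finite group. One may also have $\{t_i,z_i\}=d_iz_i$, as for the
non--simply laced quivers of \cite{NW}, since the constants $d_i$ can be absorbed in $t_i$.
\end{rem}

\begin{lem}\label{Lem_Centralizer}
The Poisson centralizer of $c$ in $K$ is $\C(t)=\C(t_1,\dots,t_r)$. In particular, it is
Poisson commutative.
\end{lem}

\begin{proof}
The derivation
\begin{equation*}
D=\{c,\cdot\}=\sum_j\frac{\partial c}{\partial t_j}\,z_j\frac{\partial}{\partial z_j}
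\end{equation*}
is $\C(t)$--linear. The forms $\partial c/\partial t_j$ are linearly independent, so the
monomials in $z$ are eigenvectors of $D$ with pairwise distinct eigenvalues. Suppose that
$D(a/b)=0$ for coprime nonzero $a,b\in\C(t)[z]$. Then $a$ divides $Da$ and $b$ divides $Db$.
Since $D$ does not raise the degree in $z$, both $a$ and $b$ are eigenvectors, and their
eigenvalues agree. Hence they are multiples of the same monomial.
\end{proof}

\subsection{Valuations}

An isomorphism between a cone and a Coulomb branch need not match the two gradings. To
compare them we use the order of vanishing at the vertex, which is a Poisson valuation in
the terminology of \cite{HTWZ}.

All valuations below are discrete, nontrivial, and trivial on $\C$. For a valuation $v$ we
denote by $\gr K$ the graded domain associated with the filtration $\{v\ge d\}$, and by
$\bar a\in\gr K$ the initial form of $a\ne0$. The first lemma is a standard property of
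valuations in characteristic zero.

\begin{lem}\label{Lem_Extension}
Let $K$ be finite over a subfield $F\supset\C$, let $v$ be a valuation of $K$, and let $D$
be a derivation of $K$. If the inequality $v(Da)\ge v(a)+s$ holds for all $a\in F$, then it
holds for all $a\in K$.
\end{lem}

\begin{proof}
We may assume that $D\ne0$. The valuation ring of $K$ is a localization of the integral
closure of the valuation ring of $F$, and this closure is a finite module. By the Leibniz
rule $v\circ D$ is bounded below on the valuation ring of $K$. Writing $a$ as a unit times
a power of a uniformizer, we see that $v(Da)-v(a)$ is bounded below on $K^*$. Let $s'$ be
its minimum.

Then $D$ induces a nonzero derivation of $\gr K$ of degree $s'$. If $s'<s$, this derivation
vanishes on $\gr F$. But each $\bar a$ is algebraic over $\gr F$, as one sees from the terms
of lowest order in an algebraic equation for $a$. In characteristic zero this forces the
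derivation to vanish, a contradiction.
\end{proof}

\begin{lem}\label{Lem_Monomial}
Let $v$ be a valuation of the field of fractions $F$ of $\A$ such that
\begin{equation}\label{Eq_Inequalities}
v(\{a,b\})\ge v(a)+v(b)-1,\qquad v(\{c,a\})\ge v(a)+1
\end{equation}
for all $a,b\in\A$. Equip $\gr\A$ with the induced bracket of degree $-1$. Then $v(c)=2$,
and the centralizer of $\bar c$ in $\gr\A$ is Poisson commutative.
\end{lem}

\begin{proof}
By the Leibniz rule (\ref{Eq_Inequalities}) holds on $F$. Extend $v$ to $K$ and apply
Lemma~\ref{Lem_Extension} first to $\{a,\cdot\}$ with $a\in F$, then to $\{\cdot,b\}$ with
$b\in K$, and finally to $\{c,\cdot\}$. This shows that (\ref{Eq_Inequalities}) holds on $K$.

Since $\{c,z_j\}=(\partial c/\partial t_j)z_j$, the second inequality gives
$v(\partial c/\partial t_j)\ge1$ for all $j$. As $c$ is nondegenerate, $v(t_i)\ge1$ for all
$i$. On the other hand, $\{t_i,z_i\}=z_i$ and the first inequality give $v(t_i)\le1$. Thus
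$v(t_i)=1$, and the initial forms $\bar t_i,\bar z_j\in\gr K$ satisfy the
relations~(\ref{Eq_K}).

These initial forms are algebraically independent. Indeed, take a nonzero polynomial
relation of minimal degree. Bracketing it with $\bar t_i$ and $\bar z_j$, we find that all its
partial derivatives are relations too, which is impossible. It follows that the initial
form of any polynomial in $t,z$ is a polynomial in $\bar t,\bar z$. Hence the field of
fractions of $\gr K$ is $\C(\bar t,\bar z)$, another copy of the Poisson field
(\ref{Eq_K}). It also follows that $v(c)=2$ and $\bar c=c(\bar t\,)$. Now apply
Lemma~\ref{Lem_Centralizer} to this copy.
\end{proof}

\subsection{The obstruction}

Let $Y=\Spec S$ be a cone. A holomorphic germ $a$ at $0$ has an expansion
$a=\sum a_d$ with $a_d\in S_d$. Let $v(a)$ be the smallest $d$ with $a_d\ne0$, so that
$\bar a=a_{v(a)}$.

Suppose that $(Y,0)$ is identified, as a complex analytic germ, with a germ $(X,p)$ of a
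Coulomb branch. We say that the identification is \emph{Poisson to leading order} if
\begin{equation}\label{Eq_Leading}
\{a,b\}_X=\{\bar a,\bar b\}_Y+\bigl(\text{terms of degree}\ge v(a)+v(b)\bigr)
\end{equation}
for all nonzero germs $a,b$. Every Poisson isomorphism has this property.

\begin{thm}\label{Thm_Obstruction}
Let $Y=\Spec S$ be a reductive cone and let $X$ be a Coulomb branch. Suppose that there is
an isomorphism $(Y,0)\cong(X,p)$ which is Poisson to leading order, and that one of the
following holds:
\begin{itemize}
\item[(a)] $X$ is conical and $p$ is its vertex;
\item[(b)] $\Gamma$ is a torus and $0$ is an isolated singular point of $Y$.
\end{itemize}
Then $S_2$ contains an element whose centralizer in $S$ is Poisson commutative.
\end{thm}

\begin{proof}
Let $\m\subset\A$ be the ideal of $p$. The algebra $\A$ embeds in the analytic local ring
and is $\m$--adically dense there. Therefore $v$ defines a valuation with $\gr\A=S$, and by
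(\ref{Eq_Leading}) the first inequality of (\ref{Eq_Inequalities}) holds. In view of
Lemma~\ref{Lem_Monomial} it remains to prove the second one.

The point $p$ is fixed by the $\C^*$--action defined by $\Delta$. In case (b) this is so
because $p$ is an isolated singular point. Thus $\m$ is $\Delta$--homogeneous and $c\in\m$.
By (\ref{Eq_Leading}) the ideal $\m$ is Poisson, so each $b\in\m$ acts by an operator
$\ad b=\{b,\cdot\}_X$ on the finite--dimensional space
\begin{equation*}
E=\m/\m^2=S_{>0}/S_{>0}^2 .
\end{equation*}
This space has two gradings. With respect to the one coming from $S$, the operator $\ad b$
is block triangular, and its diagonal part is $\{b_1,\cdot\}_Y$. With respect to the other
one, $\ad b$ has degree $\delta-1$ if $b$ has $\Delta$--degree $\delta$. Note also that
$\Gamma$ acts faithfully on $E$, because $S$ is generated by a $\Gamma$--invariant
complement of $S_{>0}^2$ in $S_{>0}$.

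In case (a) let $b\in\m$ have $\Delta$--degree $\delta$. Then $\ad c\circ\ad b$ raises the
$\Delta$--degree by $\delta>0$ and so has trace zero. By linearity
\begin{equation*}
\tr_E\bigl(\{c_1,\cdot\}_Y\circ\{b_1,\cdot\}_Y\bigr)=\tr_E(\ad c\circ\ad b)=0
\end{equation*}
for all $b\in\m$, and here $b_1$ runs over the whole of $S_1$. The trace form of a faithful
representation of a reductive group is nondegenerate, since it is negative definite on a
compact real form. Hence $\{c_1,\cdot\}_Y=0$ on $S$.

In case (b) the operator $\ad c$ is nilpotent, as it raises the $\Delta$--degree by one.
Therefore its diagonal part is nilpotent. This diagonal part is also semisimple, because
$\Gamma$ is a torus. Again $\{c_1,\cdot\}_Y=0$ on $S$.

In both cases (\ref{Eq_Leading}) now gives $v(\{c,a\}_X)\ge v(a)+1$, as required.
\end{proof}

\section{$SU(2)$--quotients}\label{Section_Quotients}

Throughout this section either $k=5$ and $N\ge1$, or $k=7$ and $N\ge0$. Points of
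$V=P_k\oplus P_1^{\oplus N}$ are written as $(e,f_1,\dots,f_N)$, where $e$ and $f_i$ are
forms in the variables $x,y$. Identify $\mathfrak{sl}_2^*$ with $P_2$. For a suitable
normalization of the symplectic form $\omega_V$ the momentum map is
\begin{equation}\label{Eq_Mu}
\mu(e,f)=h(e)+f_1^2+\dots+f_N^2,
\end{equation}
where the quadratic covariant $h\colon P_k\to P_2$ is the momentum map of $P_k$. Put
\begin{equation*}
Z=\mu^{-1}(0),\qquad R=\C[Z]^{SL_2},\qquad Y=Y_{k,N}=\Spec R,\qquad r=N+\frac{k-5}2 .
\end{equation*}
Then $\dim V=2r+6$. The element $-1\in SL_2$ acts on $V$ by $-1$, so homogeneous invariant
polynomials have even degree. Those of degree $2d$ give $R_d$.

The group $O(N)$ acts on $V$ and commutes with $SL_2$. The components of its momentum map
are, up to a constant factor, the determinants $m_{ij}=\det(f_i,f_j)$.

\subsection{The zero level set}

Let $\Nul\subset V$ be the nullcone, i.e.\ the common zero set of all invariants of
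positive degree. That $Y$ has an isolated singularity is due to \cite{HKLS}. We include the
argument because we need the codimensions which occur in it.

\begin{lem}\label{Lem_Z}
The equations $\mu=0$ define a normal irreducible complete intersection of dimension
$2r+3$. The cone $Y$ is normal of dimension $2r$, its only singular point is $0$, and
$Z\setminus\Nul\to Y\setminus\{0\}$ is a principal $SL_2$--bundle. If $r\ge2$, then the
singular locus of $Z$ has codimension at least $4$, and $Z\cap\Nul$ has codimension at
least $2$ in $Z$.
\end{lem}

\begin{proof}
The critical points of $\mu$ are the points with infinite stabilizer. All weights of $V$
are odd, so a nonzero critical point is fixed by a nontrivial unipotent element. Such
points have the form
\begin{equation}\label{Eq_Unipotent}
(w_0u^k,\,w_1u,\dots,w_Nu),\qquad u\in P_1,\quad w_i\in\C,
\end{equation}
and lie in $\Nul$. On $Z$ they also satisfy $w_1^2+\dots+w_N^2=0$. Hence the critical points
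in $Z$ form a set of dimension at most $\max(N+1,2)$. Every component of $Z$ has dimension
at least $2r+3=k+2N-2$. Therefore $Z$ is a complete intersection whose singular locus has
codimension at least $3$, and at least $4$ if $r\ge2$. By Serre's criterion $Z$ is normal.
Being connected, it is irreducible. Hence $R$ is a normal domain.

The set $Z\setminus\Nul$ is not empty. If $N\ge1$, take $e=x^k+xy^{k-1}$. This form has
simple roots, and a comparison of weights shows that $h(e)$ is a multiple of $x^2$. So
$\mu=0$ can be solved with $f_1\in\C x$ and $f_2=\dots=f_N=0$. If $N=0$, take
$e=x^5y^2+y^7$. Here $h(e)=0$ by a comparison of weights, and $e\notin\Nul$ since $e$ has
no root of multiplicity four or more.

Next we show that $SL_2$ acts freely on $Z\setminus\Nul$. By (\ref{Eq_Unipotent}) and the
Jordan decomposition it is enough to consider a diagonal element $g\ne1$ fixing a nonzero
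point $(e,f)\in Z$. Then $f=0$, and $g$ has odd order $j\ge3$ which divides every weight
occurring in $e$. Since $k\le7$, only the weights $\pm j$ can occur. The $xy$--coefficient
of $h(e)$ is a nonzero multiple of the product of the two corresponding coefficients of
$e$. Thus one of them vanishes and $(e,f)\in\Nul$.

It follows that the orbits in $Z\setminus\Nul$ are closed and form a principal bundle over
$Y\setminus\{0\}$, which is a symplectic manifold of dimension $2r$. If $Y$ were smooth at
$0$, the symplectic form would extend to a nondegenerate form there. This is impossible,
since the bracket vanishes at $0$.

Finally, let $r\ge2$, so that $N\ge1$. We have $\Nul=SL_2\cdot V_+$, where $V_+$ is the sum
of the positive weight spaces. The subspace $V_+$ has dimension $r+3$ and is preserved by a
Borel subgroup. Hence $\Nul$ is irreducible of dimension at most $r+4$. It contains the point
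$(0,x,0,\dots,0)$, which is not in $Z$. Therefore $\dim(Z\cap\Nul)\le r+3=\dim Z-r$.
\end{proof}

\subsection{Functions of low degree}

We use the following facts from classical invariant theory \cite{Springer}. By Hermite
reciprocity $\Sym^aP_b\cong\Sym^bP_a$. The covariants of the binary cubic are generated by
four covariants, of orders $3,2,3$ and $0$. The invariants of the binary quartic form a
polynomial ring with generators of degrees $2$ and $3$. The invariants of several linear
forms are generated by their determinants.

\begin{lem}\label{Lem_LowDegree}
The space $R_1$ is spanned by the functions $m_{ij}$, and $R_2$ is spanned by their
products. In particular, $Y$ is a reductive cone and $\Gamma$ is the image of $SO(N)$.
\end{lem}

\begin{proof}
Consider an invariant polynomial of degree $a$ in $e$ and degree $b$ in $f$, where $a+b$
equals $2$ or $4$. It is obtained by pairing summands $P_j\subset\Sym^aP_k$ with covariants
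of $f$, so that $j\le b$.

If $a=0$, it is a polynomial in the $m_{ij}$. The case $a=1$ does not occur, because
$k>3\ge b$.

For $a=2$ we have $\Sym^2P_k=P_{2k}\oplus P_{2k-4}\oplus\dots\oplus P_2$, and the last
summand corresponds to $h$. So $b=2$, and the invariant is a combination of the pairings
$\langle h(e),f_if_j\rangle$. By (\ref{Eq_Mu}) it agrees on $Z$ with an invariant of $f$
alone.

For $a=3$ we would need a summand $P_1$ in $\Sym^3P_k\cong\Sym^kP_3$. There is none, since
the binary cubic has no covariant of order one.

For $a=4$ we need the invariants in $\Sym^4P_k\cong\Sym^kP_4$. Their dimension is the number
of solutions of $2i+3j=k$ in nonnegative integers, which is one for $k=5$ and for $k=7$.
The invariant $\langle h(e),h(e)\rangle$ is not zero, because $h(x^k+y^k)$ is a nonzero
multiple of $xy$. Hence it spans this space, and by (\ref{Eq_Mu}) it also agrees on $Z$ with
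an invariant of $f$ alone.
\end{proof}

For $N\ge1$ let $V'\subset V$ be the subspace $f_2=\dots=f_N=0$. The quotient of
$Z'=Z\cap V'$ by $SL_2$ is $Y_{k,1}$.

\begin{lem}\label{Lem_Noncommutative}
The algebra $R^{O(N)}$ is not Poisson commutative. More precisely, if $N\ge1$, there are two
$SL_2\times O(N)$--invariant polynomials on $V$ whose bracket does not vanish identically on
$Z'$.
\end{lem}

\begin{proof}
For $N=0$ this follows from Lemma~\ref{Lem_Z}, so let $N\ge1$. The variety
$Y_{k,1}\setminus\{0\}$ is symplectic of dimension $k-3>0$. The quotient map for the
involution $f_1\mapsto-f_1$ is finite, so at a general point the differentials of the
$O(1)$--invariant functions span the cotangent space. Hence there are two
$SL_2\times O(1)$--invariant polynomials on $V'$ whose bracket is not zero on $Z'$.

The algebra $\C[V']^{O(1)}$ is generated by the coefficients of $e$ and of $f_1^2$, and
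$f_1^2$ is the restriction of $\sum f_i^2$. Thus the restriction
$\C[V]^{O(N)}\to\C[V']^{O(1)}$ is surjective. It remains surjective on $SL_2$--invariants,
so both polynomials have invariant extensions to $V$. Finally, $V'$ is the fixed subspace of
$O(N-1)$. The Hamiltonian vector fields of the extensions are therefore tangent to the
symplectic subspace $V'$, and restriction to $V'$ preserves their bracket.
\end{proof}

Every $O(N)$--invariant function commutes with the momentum map $(m_{ij})$. So the last two
lemmas give
\begin{equation}\label{Eq_Key}
\bigl\{R_1\oplus R_2,\;R^{O(N)}\bigr\}=0,\qquad \bigl\{R^{O(N)},\,R^{O(N)}\bigr\}\ne0 .
\end{equation}

\subsection{Symplectic forms}

It remains to see that the bracket of $Y$ is determined to leading order by the underlying
germ. Let $\omega$ be the reduced symplectic form on $Y\setminus\{0\}$. For $s\in\C^*$ let
$\rho_s$ be the automorphism of $Y$ which acts on $R_d$ by $s^d$. Then
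$\rho_s^*\omega=s\omega$.

\begin{lem}\label{Lem_Forms}
Let $\omega'$ be a holomorphic symplectic form on a punctured neighbourhood of $0\in Y$.
Then $s^{-1}\rho_s^*\omega'=\lambda\omega+O(s)$ as $s\to0$, for some constant $\lambda\ne0$.
\end{lem}

\begin{proof}
The function $(\omega')^r/\omega^r$ and its inverse extend to $0$ by normality. So this
function is a unit, which proves the lemma for $r=1$.

Let $r\ge2$. Expand $\rho_s^*\omega'=\sum_{d\in\Z}s^d\beta_d$ in a Laurent series. Each
$\beta_d$ is homogeneous and hence extends to $Y\setminus\{0\}$. Its pull--back to
$Z\setminus\Nul$ extends to the smooth locus of $Z$, by Lemma~\ref{Lem_Z} and Hartogs'
theorem. On a complete intersection whose singular locus has codimension at least $q+2$,
the sheaf of K\"ahler $q$--forms is reflexive \cite{Vetter}. Taking $q=2$, we see that near
the origin the pull--back of $\beta_d$ is the restriction of a holomorphic $2$--form on $V$.
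This form can be chosen homogeneous of weight $2d$ under the dilations of $V$.
Consequently $\beta_d=0$ for $d\le0$, while $\beta_1$ comes from a form $\beta$ with constant
coefficients. After averaging over $SU(2)$ we may assume that $\beta$ is $SL_2$--invariant.

For $\xi\in\mathfrak{sl}_2$ and $w\in V$ put $\mu_\beta(w)(\xi)=\frac12\beta(\xi w,w)$. The
differential of this function is the contraction of $\beta$ with the vector field of $\xi$.
It vanishes on $Z\setminus\Nul$, where $\beta$ is a pull--back. Hence $\mu_\beta$ vanishes on
the cone $Z$. The ideal of $Z$ is generated by the components of $\mu$, so Schur's lemma
gives $\mu_\beta=\mu_{\lambda\omega_V}$ for some $\lambda\in\C$. The bilinear form
$(\beta-\lambda\omega_V)(\xi w,w')$ is symmetric by invariance, and we have shown that it
vanishes on the diagonal. Since $\mathfrak{sl}_2\cdot V=V$, we get
$\beta=\lambda\omega_V$, that is $\beta_1=\lambda\omega$. Finally, $\lambda^r$ is the value
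at $0$ of the unit $(\omega')^r/\omega^r$.
\end{proof}

We can now put the pieces together.

\begin{thm}\label{Thm_Main}
Let $Y$ be $hSO(N)$ with $N\ge1$ or $iSO(N)$ with $N\ge0$. Then the complex analytic germ
$(Y,0)$ is not isomorphic to the germ of any conical Coulomb branch at its vertex. In
particular, $Y$ is not isomorphic to the Coulomb branch of any good or ugly theory $(G,U)$,
and so it has no magnetic quiver.

If $N\le2$, then $(Y,0)$ is not isomorphic to the germ of any Coulomb branch at any point.
\end{thm}

\begin{proof}
Suppose that $(Y,0)\cong(X,p)$. By (C3) the bracket of $X$ defines a symplectic form
$\omega'$ on a punctured neighbourhood of $0\in Y$. Composing the isomorphism with a
suitable $\rho_s$, we may assume that $\lambda=1$ in Lemma~\ref{Lem_Forms}. For a nonzero
germ $a$ we have $\rho_s^*a=s^{v(a)}(\bar a+O(s))$. Therefore
\begin{equation*}
\rho_s^*\{a,b\}_X=s^{v(a)+v(b)-1}\bigl(\{\bar a,\bar b\}_Y+O(s)\bigr),
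\end{equation*}
which is (\ref{Eq_Leading}).

By Lemma~\ref{Lem_LowDegree} the cone $Y$ is reductive, and $\Gamma$ is a torus if $N\le2$.
Thus in the situation of either assertion Theorem~\ref{Thm_Obstruction} provides an element
of $R_2$ with commutative centralizer. This contradicts (\ref{Eq_Key}).

Finally, a global isomorphism from $Y$ to a conical Coulomb branch would send $0$ to its
only singular point. This point is fixed by $\C^*$ and is therefore the vertex.
\end{proof}

\begin{rem}
For $k=3$ the case $a=1$, $b=3$ in the proof of Lemma~\ref{Lem_LowDegree} does occur and
gives additional functions of degree two. This agrees with the fact that $gSO(2)$ is the
singularity $A_3$ \cite{HKLS}, the Coulomb branch of $U(1)$ with four flavours.
\end{rem}

\section{Reductions and products: further examples}\label{Section_Further}

Let $Y$ be as in Theorem~\ref{Thm_Main}, with $N\ge1$. One may try to reach a Coulomb branch
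by gauging part of the symmetry, for instance a circle or a finite group. The obstruction
survives this operation.

Let $H\subset O(N,\C)$ be a reductive subgroup, and let $Y/\!/\!/H$ be the Hamiltonian
reduction at level zero, with its reduced structure. All $m_{ij}$ vanish on $V'$, so the
irreducible variety $Z'$ maps to $Y/\!/\!/H$. Let $Y_H=\Spec S$ be an irreducible component
containing its image. Minimal primes over a Poisson ideal are Poisson, so $Y_H$ is a cone.

The algebra $S$ is a quotient of $R^H$. By Lemma~\ref{Lem_LowDegree} the space $S_1$ is the
image of $\mathfrak{so}(N)^H$. This is the Lie algebra of the centralizer of $H$, which is a
reductive group. Hence $Y_H$ is a reductive cone. By (\ref{Eq_Key}) the image of $R^{O(N)}$
in $S$ commutes with $S_2$, and by Lemma~\ref{Lem_Noncommutative} this image is not
commutative. Theorem~\ref{Thm_Obstruction} therefore gives the following.

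\begin{thm}\label{Thm_Reductions}
For every reductive subgroup $H\subset O(N,\C)$, the germ $(Y_H,0)$ is not Poisson isomorphic
to the germ of any conical Coulomb branch at its vertex.\qed
\end{thm}

\begin{ex}[Free factors]
A magnetic quiver is sometimes sought only up to a flat factor $\C^{2n}$, whose coordinates
have degree $\frac12$. More generally, let $R'\ne0$ be any Poisson algebra graded by
$\frac12\Z_{\ge0}$, with bracket of degree $-1$. The part of degree two of $R\otimes R'$
lies in $(R_0\oplus R_1\oplus R_2)\otimes R'$. By (\ref{Eq_Key}) it commutes with the
noncommutative algebra $R^{O(N)}\otimes1$. It follows from Lemma~\ref{Lem_Centralizer} that
$R\otimes R'$ is not isomorphic, as a graded Poisson algebra, to the algebra of any Coulomb
branch.
\end{ex}

\begin{ex}[A bad theory]\label{Ex_Bad}
The Coulomb branch of $SU(2)$ with two flavours is the surface $a^2=c\,(b^2-1)$, where $a$,
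$b$ and the Casimir $c$ have $\Delta$--degrees $1$, $0$ and $2$ \cite[Section~6]{BFN}. At the
point $a=c=0$, $b=1$ it has a singularity $\C^2/\pm1$, and there $v(c)=1$. The trace argument
in Theorem~\ref{Thm_Obstruction} fails because $b-1$ has $\Delta$--degree zero. The same
phenomenon could occur whenever $\Gamma$ is not a torus. For this reason our proof does not
decide whether $hSO(N)$ or $iSO(N)$ with $N\ge3$ can appear as a singular point in the Coulomb
branch of a bad theory.
\end{ex}

\end{document}
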